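\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bP}{\overline{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\title{Logarithmic Forms and the Quasi-Albanese Map:\\ Sharp Effective Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove an effective form of Kawamata's theorem on the quasi-Albanese map for open varieties of every dimension. The bounds depend only on the toric rank $r$ of the quasi-Albanese variety. If $\bP_{r+1}=1$ and $r\ge2$, the map is dominant. If $\bP_1=\bP_{2r+2}=1$ and $r\ge1$, its general fibre is also irreducible. Both degrees are optimal, and degree $3$ covers the remaining values of $r$. As an application, we show that the dimension-free characterization of semi-abelian varieties conjectured by Mendes Lopes, Pardini and Tirabassi is false, and we obtain a linear one that is nearly optimal. We also prove that a variety of log general type and maximal quasi-Albanese dimension has birational $m$-th logarithmic pluricanonical map for $m\ge 6r+8$. The approach is motivated by Vaintrob's mirror description of the log-coherent category of a torus. We work over $\cc$.
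\end{abstract}

\section{Introduction}

\subsection{Goals of this paper}
Vaintrob's log-coherent category \cite{V} is meant to give open varieties the categorical tools of projective Hodge theory. Its basic example identifies the derived log-coherent category of an algebraic torus with that of sheaves on a real torus; see \cite{KZ} for a complete proof. The real torus parametrizes unitary local systems of rank one, so this equivalence is a toric counterpart of Mukai's Fourier transform.

For projective varieties, a principal use of Mukai's transform in Hodge theory is to control the Albanese map by a few plurigenera. We ask what the corresponding theorems are for open varieties. The answer is that abelian directions contribute only a constant to the degree needed, while each toric direction contributes a fixed amount, which we determine.

\subsection{Logarithmic plurigenera}
Let $V$ be a smooth quasi-projective variety, compactified by a smooth projective $X$ with simple normal crossings (snc) boundary $D$. Put
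\[
\bP_m=h^0\big(X,m(K_X+D)\big),\qquad \bar q=h^0\big(X,\Omega^1_X(\log D)\big).
\]
The quasi-Albanese map $a:V\to G$ is the universal map to a semi-abelian variety. The group $G$ has dimension $\bar q$, and is an extension of an abelian variety by a torus of dimension $r=\bar q-q(X)$, the \emph{toric rank}.

Kawamata \cite{Ka} proved that $a$ is dominant with irreducible general fibre if $V$ has log Kodaira dimension zero. For projective $V$, the work of Koll\'ar \cite{Ko}, Ein--Lazarsfeld \cite{EL}, Chen--Hacon \cite{CH1} and Jiang \cite{J} shows that $P_1=P_2=1$ suffices. For open $V$ less is known. Mendes Lopes, Pardini and Tirabassi \cite{MPT} treated surfaces with $\bar q=2$, and found that $\bP_3$ is needed. Baudin and Tirabassi \cite{BT} characterized semi-abelian varieties by $\bar q$, $\bP_1$ and $\bP_2$ among varieties that have maximal Albanese dimension, or whose compactification has large irregularity. Our main result has no such hypothesis.

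\begin{thm}\label{main}
Let $V$ be a smooth quasi-projective variety whose quasi-Albanese variety has toric rank $r$.
\begin{enumerate}
\item If $\bP_m=1$ for some $m\ge\max(3,r+1)$, then $a$ is dominant.
\item If $\bP_1=\bP_m=1$ for $m=\max(3,2r+2)$, or if $\bP_m=1$ for some $m\ge 2r+3$, then $a$ is dominant with irreducible general fibre.
\item For every $r\ge2$ there is a $V$ with $\bP_1=\dots=\bP_r=1$ and $a$ not dominant. For every $r\ge1$ there is a $V$ with $\bP_1=\dots=\bP_{2r+1}=1$ and $a$ dominant with reducible general fibre.
\end{enumerate}
\end{thm}

It was conjectured in \cite{MPT} that for some $k$ independent of the dimension, the conditions $\bar q=\dim V$ and $\bP_1=\bP_k=1$ force $a$ to be birational. The correct growth of $k$ is essentially linear.

\begin{cor}\label{char}
Suppose $\bar q=\dim V=n\ge2$. If $\bP_{n+1}=1$, then $a$ is birational. On the other hand, for infinitely many $n$ there are such $V$ with $a$ not dominant and $\bP_1=\dots=\bP_k=1$, where $k=n^{1-o(1)}$.
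\end{cor}

The first assertion combines Theorem \ref{main}(1) with \cite{BT}. This is our only use of that paper; Theorem \ref{main}(2) alone gives the same conclusion from $\bP_1=\bP_{2n+2}=1$.

Our last result is a logarithmic counterpart of the theorems of Chen--Hacon \cite{CH2} and Jiang--Lahoz--Tirabassi \cite{JLT} on pluricanonical maps.

\begin{thm}\label{bir}
Let $V$ be of log general type, with a morphism, generically finite onto its image, to a semi-abelian variety of toric rank $r$. Then $|m(K_X+D)|$ is birational for all $m\ge 6r+8$. No bound smaller than $r$ holds in general.
\end{thm}

We do not claim that $6r+8$ is optimal. Nor do we decide whether $3$ can be replaced by $2$ in Theorem \ref{main} for the values of $r$ not covered by part (3).

\subsection{Microlocal mirror symmetry and the method}
Two features of the projective theory are lost in the open case. The characters for which a twisted canonical bundle has sections form polytopes, which may be small and need not be symmetric under inversion. Also, the Chen--Jiang decomposition fails for log canonical pairs \cite{Am}.

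We substitute two results on ramified covers of a semi-abelian variety. In toric directions, Proposition \ref{toric} produces enough logarithmic forms to give a generically finite map. In abelian directions, Proposition \ref{abelian} produces a moving family of twisted forms. Its proof uses the mirror dictionary in a concrete form: the nef line bundle attached to a polytope is assembled from the unitary twists indexed by the points of that polytope. We prove this identity directly, so no assertion of \cite{V} is needed as an input.

The forms are carried from the cover to $V$ by weak positivity, in the form due to Viehweg, Campana and Fujino, and by Koll\'ar's method of Hilbert polynomials \cite{Ko}.

\section{Preliminaries}

\subsection{Spaces with boundary}
A \emph{model} of $V$ is a smooth projective $X$ with an snc divisor $D$ and a proper birational morphism $X\setminus D\to V$. We write $L=K_X+D$. A \emph{log tensor} on $V$ is a section of $\Omega^p_X(\log D)^{\otimes N}$, and a \emph{log form} is a section of $L$. Log tensors do not depend on the model, and they pull back under morphisms. For a singular variety they are those of a resolution. A log form has at most a simple pole along every divisorial valuation.

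\begin{lm}\label{residue}
Let $U$ be smooth and quasi-projective, with a proper morphism to an affine variety that is generically finite onto its image. Let $E\subset U$ be a smooth closed divisor. Every log form on $E$ is the residue of a log form on $U\setminus E$. The latter has no pole along any other divisorial valuation centred on $U$.
\end{lm}
\begin{proof}
Compactify $U$ so that $\Delta+\bar E$ is snc, where the boundary $\Delta$ is the support of the pullback $\xi$ of a hyperplane at infinity. The divisor $\xi$ is nef and big, and $\Delta-\epsilon\xi$ has coefficients in $(0,1)$ for small $\epsilon>0$. Kawamata--Viehweg vanishing gives $H^1(K+\Delta)=0$, so the residue map is onto. The last assertion holds because exceptional divisors over the smooth pair $(U,E)$ have nonnegative discrepancy.
\end{proof}

\subsection{Semi-abelian varieties}
Let $1\to T\to G\to A\to0$ be semi-abelian, and let $\omega_G$ be an invariant top form. Put $\hat A=\Pic^0(A)$. A character $u$ of $T$ gives a bundle $P_u\in\hat A$ and a nowhere vanishing section $z^u$ of its pullback to $G$.

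A basis of characters gives a compactification $\bar G$, which is a $(\pp^1)^r$-bundle over $A$. Its boundary divisor $\xi$ is nef, and is ample over $A$. The intersection of $\xi^r$ with any boundary component is numerically zero.

Each nonzero cocharacter of $T$ defines a divisor on a partial compactification of $G$. A divisorial valuation of an extension of $\cc(G)$ is \emph{toric} if it lies over one of these divisors. If $V\to G$ is dominant, every toric valuation $v$ of $\cc(V)$ is a boundary divisor on some model, and $\omega_G$ does not vanish there as a log tensor. Hence
\begin{equation}\label{bounded}
v(\varphi)\ge0\quad\text{whenever $\varphi\,\omega_G^N$ is a log tensor on $V$.}
\end{equation}

\begin{lm}\label{gauss}
A subvariety $Z\subset G$ with finite stabilizer has generically finite Gauss map.
\end{lm}
\begin{proof}
This is classical. A component of a general fibre of the Gauss map is locally affine linear in flat coordinates \cite[(2.10)]{GH}. Being algebraic, it is open in a coset of a connected algebraic subgroup. There are countably many such subgroups, so one of them occurs for a dense set of fibres. That subgroup stabilizes $Z$, so it is trivial.
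\end{proof}

\begin{lm}\label{nef}
Let $(Y,\Delta)$ be a projective snc pair and $g:Y\to A$ a morphism to an abelian variety. Suppose the image of $g^*g_*\oo(k(K_Y+\Delta))\to\oo(k(K_Y+\Delta))$ is a line bundle $\oo(H)$. Then $H$ is nef.
\end{lm}
\begin{proof}
The sheaf $g_*\oo(k(K_Y+\Delta))$ is a GV-sheaf \cite[Variant 5.5]{PS}, and GV-sheaves are nef \cite[Theorem 4.1]{PP3}.
\end{proof}
We call $H$ the \emph{relative moving part}. If the direct image is nonzero, $H$ exists after blowing up $Y$.

\subsection{Ramification}
We use the following theorem \cite{St}: for a morphism from a normal variety to a smooth variety, the inclusion of the \'etale locus is an affine morphism. In particular:
\begin{equation}\label{affine}
\parbox{0.8\textwidth}{if $U$ is normal and finite over a smooth affine variety of the same dimension, and the divisor $R$ contains the non-\'etale locus, then $U\setminus R$ is affine.}
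\end{equation}

Let $\pi:W\to G$ be finite and surjective, with $W$ normal and $\pi$ not \'etale. Let $S$ be the identity component of the stabilizer of the branch divisor. Put $G'=G/S$, $d=\dim G'>0$ and $\omega=\omega_{G'}$. Let $Y_0$ be the normalization of $G'$ in $\cc(W)$.

\begin{lm}\label{cover}
\begin{enumerate}
\item The fibres of $W\to Y_0$ are irreducible. The non-\'etale locus of $\pi$ is the preimage of a divisor $R_0\subset Y_0$. The complement of $R_0$ is \'etale over $G'$, and the image of $R_0$ in $G'$ has finite stabilizer.
\item If $V\to W$ is a morphism and $V\to G'$ is smooth at $x$, then $x$ does not map to $R_0$.
\item If $\varphi\,\omega_G^N$ is a log tensor on $W$, then $\varphi\in\cc(Y_0)$ and $\varphi\,\omega^N$ is a log tensor on $W$. These functions $\varphi$ are regular on $Y_0\setminus R_0$ and nonnegative at toric valuations of $\cc(Y_0)$. They generate a field of transcendence degree $d$.
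\end{enumerate}
\end{lm}
\begin{proof}
(1) The group $S$ acts on the complement of the branch divisor. Choose an isogeny $\tilde S\to S$, with kernel $K$, such that $\pi_1(\tilde S)$ has trivial monodromy on the cover. The action lifts to an action of $\tilde S$ on the unramified part of the cover, and extends to $W$ by normality.

The finite map $W/K\to G$ is $S$-equivariant, so it descends to a finite map to $G'$. Thus $W/K=G\times_{G'}Y_0$, and the fibres of $W\to Y_0$ are the $\tilde S$-orbits. The non-\'etale locus is $\tilde S$-stable, and is a divisor by purity. This gives (1).

(2) Let $w$ be the image of $x$. There is a local analytic section of $W\to G'$ through $w$. Moving it by $\tilde S$ gives a local section of $\pi$ through $w$. Since $W$ is normal, $\pi$ is \'etale at $w$.

(3) A general orbit is a semi-abelian variety, and $\varphi\,\omega_G^N$ induces a log pluricanonical form on it. So $\varphi$ is constant on general orbits. On an $\tilde S$-equivariant model of $W$, the vector fields of the action are logarithmic. Contracting with them turns $\varphi\,\omega_G^N$ into $\varphi\,\omega^N$. Regularity is clear on the \'etale locus, and nonnegativity is \eqref{bounded}.

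Finally, Kawamata \cite[Theorem 27]{Ka} gives a semi-abelian subvariety $S_1\subset G$ with $\bar\kappa(W)=\dim G/S_1$, such that an isogenous cover of $S_1$ acts on an \'etale cover of $W$, compatibly with translations on $G$. Such an $S_1$ stabilizes the branch divisor. Hence $S_1\subset S$ and $\bar\kappa(W)\ge d$.
\end{proof}

\subsection{Vanishing and nonvanishing}
Let $\Gamma\ge0$ be a $\qq$-divisor on a smooth projective $X$. On a log resolution $\nu$, write $K+\Gamma'=\nu^*(K_X+\Gamma)$. The \emph{non-lc ideal} is
\[
J(\Gamma)=\nu_*\oo\big(-\lfloor\Gamma'\rfloor+\Gamma'^{=1}\big)\subset\oo_X.
\]
It is independent of $\nu$ and decreases as $\Gamma$ increases \cite[\S7]{F1}.

Let $f:X\to Y$ be a surjection onto a projective variety, and let $M$ be Cartier with $M\sim_\qq K_X+\Gamma+f^*Q$. Put $\F=f_*(\oo(M)\otimes J(\Gamma))$. The Ambro--Fujino vanishing theorem \cite[Theorem 1.4]{F2}, applied on the resolution, says that
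\begin{equation}\label{van}
H^i(Y,\F)=0\quad\text{for $i>0$, if $Q$ is ample.}
\end{equation}
Adding to $\Gamma$ the pullback of an effective $\qq$-divisor on $Y$ shrinks $\F$ but does not change its generic stalk. We call this \emph{absorbing} the divisor.

Recall that a sheaf on an abelian variety is IT$_0$ if all its twists by $\Pic^0$ have no higher cohomology. By Mukai's equivalence, a nonzero IT$_0$ sheaf has a nonzero section.

\begin{prop}\label{nonvan}
In this situation suppose that $Y$ is smooth and $\F\ne0$. Let $g:Y\to A$ be a morphism to an abelian variety, whose general nonempty fibre $Y_b$ has dimension $e$. Let $H_1,\dots,H_e$ be Cartier divisors that are base point free on $Y_b$, with $H_1\cdots H_e\cdot Y_b>0$. Assume that $Q-\sum H_i$ is big on each component of $Y_b$, and that $Q$ is ample if $A\ne0$. Then $H^0(Y,\F)\ne0$.

If $A=0$, $e\ge1$ and all $H_i$ equal $H$, then $h^0(\F)\ge\min(2,\,H^e\operatorname{rk}\F)$.
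\end{prop}
\begin{proof}
First let $A=0$. After absorbing a divisor we may assume that $Q-\sum H_i$ is ample. For $I\subset\{1,\dots,e\}$ put $H_I=\sum_{i\in I}H_i$. By \eqref{van}, no $\F(-H_I)$ has higher cohomology. Therefore
\[
\sum_I(-1)^{|I|}h^0\big(\F(-H_I)\big)=H_1\cdots H_e\cdot\operatorname{rk}\F>0.
\]
Since $\F$ is torsion-free, it has a nonzero section. Suppose all $H_i$ equal $H$. If $\F(-H)$ has a section, then $h^0(\F)\ge h^0(H)\ge2$. Otherwise only the term $I=\emptyset$ survives. This proves the last assertion.

In general, apply this case to a component of $Y_b$ on which the intersection number is positive. Generic base change gives $g_*\F\neq0$. By \eqref{van}, $\F\otimes g^*N$ has no higher cohomology for any nef line bundle $N$ on $A$. Hence $R^ig_*\F=0$ for $i>0$, and $g_*\F$ is IT$_0$.
\end{proof}

\section{Forms on ramified covers}

\subsection{Toric directions}

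\begin{prop}\label{toric}
Let $U^\circ$ be a smooth affine variety, \'etale over a torus $T$ of dimension $d$. Let $\A$ be the ring of regular functions on $U^\circ$ that are nonnegative at all toric valuations. If $\A$ has transcendence degree $d$, then there are $d$ algebraically independent functions $\varphi$ such that $\varphi\,\omega_T$ is a log form on $U^\circ$.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being empty. Let $U$ be the normalization of $T$ in $\cc(U^\circ)$. Since $U^\circ$ is affine, $R=U\setminus U^\circ$ is a divisor. Choose a smooth projective toric compactification $\bar T$ in which the closure of the image of $R$ contains no orbit. Let $\bar U$ be the normalization of $\bar T$ in $\cc(U)$, and put $\hat U=\bar U\setminus\bar R$. The centre of a toric valuation lies over the generic point of an orbit, hence in $\hat U$. It follows that $\A=\oo(\hat U)$.

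\emph{Step 1: choosing a boundary divisor.} The ring $\A$ is the intersection of the local rings of the prime divisors of $\hat U$, so it is a Krull domain. It is integrally closed in $\cc(U)$ and has full transcendence degree, so its fraction field is $\cc(U)$.

A nontrivial character $z$ of $T$ is not in $\A$. Thus $z\notin\A_{\mathfrak p}$ for some prime $\mathfrak p$ of height one. Such a localization occurs in every family of valuation rings defining a Krull domain \cite[Theorem 12.3]{Ma}. So $\A_{\mathfrak p}$ is the local ring of a divisor $E$, which must lie over the boundary of $\bar T$. In particular the restrictions of elements of $\A$ generate the field $\cc(E)$.

\emph{Step 2: lifting forms from $E$.} Let $T_1$ be the orbit dominated by $E$, so that $T\cup T_1\cong\mathbb A^1\times T_1$. Let $U_1\subset\bar U$ be the preimage of this open set. Pull $U_1$ back by a sufficiently divisible power map $x\mapsto x^N$ of $\mathbb A^1$, and normalize. By Abhyankar's lemma and purity, the result is \'etale over $\mathbb A^1\times T_1$ away from the preimage of $\bar R$. This open set is affine by \eqref{affine}, and the stabilizers in $\mu_N$ act on it by reflections.

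Taking the quotient, we see that $U_1\setminus\bar R$ is smooth and affine, and that its boundary divisor is \'etale over $T_1$. Remove the boundary components other than $E$. We obtain a smooth affine variety $U^+=U^\circ\cup E^\circ$, where $E^\circ$ is smooth, affine and \'etale over $T_1$.

Toric valuations of $\cc(E)$ are also centred in $\hat U$. By Step 1, $E^\circ$ therefore satisfies the hypothesis of the proposition. Induction and Lemma \ref{residue} give log forms $\varphi_1\omega_T,\dots,\varphi_{d-1}\omega_T$ on $U^\circ$ such that the $\varphi_i|_E$ are algebraically independent.

\emph{Step 3: a form with zero residue along $E$.} Some component $R_1$ of $R$ dominates $T_1$. Otherwise each element of $\A$ would be regular and bounded, hence locally constant, on the general fibre of $U\to T_1$. This would contradict the transcendence degree of $\A$.

Apply Lemma \ref{residue} to a resolution of $U_1$ on which the strict transform of $\bar R_1$ is smooth, and to the pullback of $\omega_{T_1}$ to that divisor. We get a nonzero log form $\varphi_0\omega_T$ on $U^+$. Since $\omega_T$ has a pole along $E$, we have $\varphi_0|_E=0$. A polynomial relation among $\varphi_0,\dots,\varphi_{d-1}$, divided by a suitable power of $\varphi_0$, would restrict to a relation on $E$. So these functions are algebraically independent.
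\end{proof}

\begin{cor}\label{bican}
If $V$ is of log general type and maps to a torus generically finitely onto its image, then $|2L|$ defines a generically finite map.
\end{cor}
\begin{proof}
After projecting to a quotient torus $T$, we may assume that $V\to T$ is dominant. Let $U$ be the normalization of $T$ in $\cc(V)$. Obtain $U^\circ$ from the \'etale locus of $U$ by removing the finitely many prime divisors that are not dominated by a divisor of $V$. It is affine by \eqref{affine}. If $\varphi\,\omega_T^N$ is a log tensor on $V$, then $\varphi\in\A$ by \eqref{bounded}. So Proposition \ref{toric} applies.

Let $\varphi\,\omega_T$ be a log form on $U^\circ$. It has at most a simple pole along a divisor of $V$, and it has a pole only if $V\to T$ fails to be \'etale along that divisor. There $\omega_T$ vanishes. Hence $\varphi\,\omega_T^2$ is a section of $2L$, as is $\omega_T^2$.
\end{proof}

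\subsection{Abelian directions}
Let $\pi:W\to G$ be finite and surjective, with $W$ normal. A \emph{twisted function} on $W$ is a rational function on a cover pulled back from an isogeny of $G$, which transforms by a finite order character of $\pi_1(G)$. Torsion points of $\hat A$ are regarded as such characters. We call a divisor of $G$ \emph{toric} if it is defined by a Laurent polynomial in characters of the group $G$.

\begin{prop}\label{abelian}
Suppose some component of the branch divisor of $\pi$ is not toric. Then there is a finite order character $\chi$ with the following property. For infinitely many torsion points $\alpha\in\hat A$, there is a twisted function $\varphi_\alpha\ne0$ with character $\chi\alpha$ such that $\varphi_\alpha\omega_G$ is a log form on the corresponding cover.
\end{prop}
\begin{proof}
Choose a model $(X,D)$ of $W$ with a morphism to $\bar G$. Write $g:X\to A$ for the projection and $\xi$ also for the pullback of $\xi$. Put $\gamma=\dim A$; by hypothesis $\gamma\ge1$. Identify the characters of $T$ with $\zz^r$, and write $\dv z^u=\sum\langle u,v_i\rangle D_i$. For $\lambda\in\rr^r$ put
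\[
E_\lambda=\sum_i\lfloor\langle\lambda,v_i\rangle\rfloor D_i .
\]

\emph{Step 1: the polytope identity.} Subdivide the cube $[-k,k]^r$ by the hyperplanes $\langle\lambda,v_i\rangle\in\zz$. The divisor $E_\lambda$ has a constant value $E_c$ on each relatively open cell $c$, and $E_c\le E_{c'}$ when $c'$ is a face of $c$. We claim that the cellular complex $\bigoplus_c\oo(E_c)$ resolves $\oo(k\xi)$. This is the coherent-constructible description of the line bundle of a polytope \cite{FLTZ}, and the argument is the usual one for cellular resolutions \cite{BS}.

Take formal coordinates at a point, with $x_i$ an equation of $D_i$ for the components through that point. The complex splits according to monomials $\prod x_i^{a_i}$. The part belonging to one monomial is the chain complex of the closed convex subcomplex
\[
\{\lambda\in[-k,k]^r:\ a_i+\langle\lambda,v_i\rangle\ge0\ \text{for all these } i\}.
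\]
These $v_i$ lie in a common closed orthant, because $X\to\bar G$ is a morphism. So a single vertex of the cube maximizes all the $\langle\lambda,v_i\rangle$. Hence the subcomplex is nonempty exactly when the monomial lies in $\oo(k\xi)$, and it is then contractible. This proves the claim.

\emph{Step 2: some jump locus is infinite.} Suppose that for every rational $\lambda$ and every $q$, only finitely many $\alpha\in\hat A$ have $H^q(X,\oo(E_\lambda)\otimes g^*\alpha)\ne0$. Then the Fourier--Mukai transform of $Rg_*\oo(E_\lambda)$ has finite support, so this complex has numerically trivial Chern character in positive degrees. Let $\theta$ be ample on $A$. Step 1 gives
\[
\chi(X,k\xi+t\,g^*\theta)=c(k)\,t^\gamma
\]
for some function $c$. Comparing coefficients of $k^rt^{\gamma-1}$ in Riemann--Roch yields $K_X\cdot\xi^r\cdot\theta^{\gamma-1}=0$.

Compute $K_X$ as the divisor of $\omega_G$. Components that map into the boundary of $\bar G$, or onto a subset of codimension at least two, contribute zero. The others are the ramification divisors, and they contribute nonnegatively. So the closure $\bar Z$ of every component $Z$ of the branch divisor satisfies $\bar Z\cdot\xi^r\cdot\theta^{\gamma-1}=0$.

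Modulo boundary components, $\bar Z$ is linearly equivalent to the pullback of a line bundle $N$ on $A$, and we get $N\cdot\theta^{\gamma-1}=0$. The equation of $Z$ has the form $\sum\sigma_uz^u$ with $\sigma_u\in H^0(A,N\otimes P_u^{-1})$. Each nonzero $\sigma_u$ is then nowhere vanishing. Dividing the equation by one of its terms shows that $Z$ is toric, contrary to the hypothesis.

\emph{Step 3: producing forms.} Fix a rational $\lambda$ and a $q$ for which the jump locus is infinite. Choose $N$ with $N\lambda$ integral and an $N$-th root $P$ of $P_{N\lambda}$. Extracting an $N$-th root of $z^{N\lambda}$ defines an \'etale cyclic cover of $G$. Let $X'$ be an equivariant resolution of the induced normal cover of $X$, which has quotient singularities. The bundle $\oo(E_\lambda)\otimes g^*P^{-1}$ is a direct summand of the derived pushforward of $\oo_{X'}$ \cite[\S3]{EV}.

Thus the locus of $\alpha\in\hat A$ with $H^q(X',\alpha)\ne0$ is infinite. By Simpson \cite{Si} it is a finite union of torsion translates of abelian subvarieties, so it contains infinitely many torsion points. Hodge symmetry gives nonzero holomorphic $q$-forms on $X'$ with values in infinitely many torsion bundles from $\hat A$. We may take them to be eigenforms for one and the same character of the deck group.

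The invariant $1$-forms on $G$ are logarithmic and span the generic cotangent space. Wedging each $q$-form with a suitable collection of them gives the required nonzero top forms.
\end{proof}

\section{Passing from the base to the total space}

\subsection{The setting}\label{setting}
Let $V\to G'$ be a morphism to a semi-abelian variety with abelian part $A'$, and let $Z$ be the closure of its image. Assume $d=\dim Z>0$. Let $Y_0$ be the normalization of $Z$ in $\cc(V)$. Fix a model $(X_0,D_0)$ of $V$.

Choose a smooth projective $Y$, birational to $Y_0$ and mapping to $\bar G'$. Choose a model $(X,D)$ of $V$ with morphisms $\mu:X\to X_0$ and $f:X\to Y$. The general fibre of $f$ is irreducible. A divisor on $X$ is \emph{vertical} if no component dominates $Y$, and \emph{negligible} if its image in $Y$ has codimension at least two.

By flattening, we may arrange that negligible divisors are $\mu$-exceptional, with $Y$ dominating any given model. We always do so, after first resolving on $Y$ the finitely many linear systems that we use. Then
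\begin{equation}\label{negl}
H^0(X,mL+\Xi)=H^0(X,mL)\quad\text{for negligible }\Xi\ge0.
\end{equation}
Write $D_1\succeq D_2$ if, up to a negligible $\qq$-divisor, $D_1-D_2$ is $\qq$-linearly equivalent to an effective divisor.

Let $\oo(B)\subset\Omega^d_X(\log D)$ be the saturation of the line spanned by top forms from $Y$. It is a line bundle, and $B$ can be taken vertical. The sections of $NB$ are the log tensors on $V$ that come from rational $N$-canonical forms on $Y$.

Let $g:Y\to A'$ be the projection and $e$ the dimension of its general nonempty fibre $Y_b$. Write $\xi$ for the pullback to $Y$ of the boundary of $\bar G'$. It is nef, it is big on each component of $Y_b$, and $f^*\xi$ is supported on $D$.

\subsection{Weak positivity}
The next lemma is a version of Campana's orbifold weak positivity \cite{Ca}, with control of singularities on the generic fibre.

\begin{lm}\label{weak}
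Let $0\ne t\in H^0(mL)$, and let $\Lambda$ be an ample $\qq$-divisor on $Y$. There are a negligible $\Xi\ge0$ and an effective $\Psi\sim_\qq L-B+f^*\Lambda+\Xi$ such that $t$ is a section of $\oo(mL)\otimes J(D+(m-1)\Psi)$ over the generic point of $Y$.
\end{lm}
\begin{proof}
Choose a generically finite $\tau:Y'\to Y$, with $Y'$ smooth and projective, as follows. For each prime divisor $P\subset Y$, all ramification indices over $P$ are divisible by the multiplicities of the components of $f^*P$ that dominate $P$. Only finitely many $P$ impose a condition. Let $f':X'\to Y'$ be a resolution of the main component of $X\times_YY'$, unchanged over the generic point, on which the horizontal part $D'$ of the preimage of $D$ is snc.

The pullback of $L-B$ agrees with $K_{X'/Y'}+D'$ over the generic point of every non-negligible prime divisor of $X$. This is clear for horizontal divisors. At a general point of a vertical one, $f$ is given by $(x_1,\dots,x_n)\mapsto(x_1^c,x_2,\dots,x_d)$. There $L-B$ is generated by the relative form $dx_{d+1}\wedge\dots\wedge dx_n$, whether or not the divisor lies in $D$. The normalized base change is smooth over $Y'$, and the same form generates its relative canonical bundle.

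By \cite[Theorem 1.1]{F2}, the sheaf $f'_*\oo(m(K_{X'/Y'}+D'))$ is weakly positive. Since $\tau^*\Lambda$ is big, for a suitable multiple $N$ of $m$ we obtain finitely many rational sections of $N(K_{X'/Y'}+D'+f'^*\tau^*\Lambda)$ with two properties. Their poles lie over codimension two in $Y'$, and their $\cc(Y')$-span contains $t^{N/m}$.

Take the norms of their $\cc$-linear combinations. With $N'=N\deg\tau$, these span a linear system $\mathfrak d\subset|N'(L-B+f^*\Lambda+\Xi)|$ for a negligible $\Xi\ge0$. For each divisorial valuation $v$ trivial on $\cc(Y)$, a general combination has order at most that of $t^{N/m}$ at every extension of $v$. Hence $v(\mathfrak d)\le(N'/m)v(t)$.

Let $N'\Psi$ be a general member of $\mathfrak d$, and pull $K_X+D+(m-1)\Psi$ back to a log resolution of $D$ and $\mathfrak d$. The free part has coefficient $(m-1)/N'<1$. Any other horizontal divisor $v$ has coefficient at most $1+\frac{m-1}{m}v(t)$. If $v(t)=0$ this imposes no condition. If $v(t)>0$, its integer part is at most $v(t)$.
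\end{proof}

\begin{prop}\label{transfer}
Let $m\ge2$ and $0\ne t\in H^0(mL)$. Let $H_1,\dots,H_e$ be nef Cartier divisors on $Y$, base point free on $Y_b$, with $H_1\cdots H_e\cdot Y_b>0$. Let $C$ be a vertical integral divisor with
\[
(m-1)B-C\succeq f^*(H_1+\dots+H_e).
\]
If $A'\ne0$, assume also that $(m-1)B-C\succeq f^*\Lambda_0$ for an ample $\qq$-divisor $\Lambda_0$. Then $mL-C+\Xi$ has a nonzero section for some negligible $\Xi\geq0$.

If $A'=0$, the section can be chosen in a $\cc(Y)$-space $\cS\ni t$ of sections of $mL$ on the generic fibre, where $\cS$ does not depend on $C$ or the $H_i$. If moreover $C=0$ and all $H_i$ equal $H$, then $\bP_m\ge\min(2,\,H^e\dim\cS)$.
\end{prop}
\begin{proof}
Fix $\delta>0$ with $D\ge\delta f^*\xi$. Put $\eta=0$ if $A'=0$, and otherwise take $0<\eta\ll\delta$. Up to a negligible divisor, the hypotheses give
\[
(m-1)B-C\sim_\qq f^*\Big((1-\eta)\sum H_i+\eta\Lambda_0\Big)+N,\qquad N\ge0.
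\]
The divisor $N$ is vertical, since it is numerically trivial on the general fibre of $f$. Apply Lemma \ref{weak} with a very small $\Lambda$, and use the identity
\[
mL-C=L+(m-1)(L-B)+\big((m-1)B-C\big).
\]
For suitable negligible $\Xi,\Xi'\ge0$, with $\Xi$ integral, it gives $mL-C+\Xi\sim_\qq K_X+\Gamma+f^*Q$, where
\begin{align*}
\Gamma&=(D-\delta f^*\xi)+(m-1)\Psi+N+\Xi',\\
Q&=\delta\xi+(1-\eta)\sum H_i+\eta\Lambda_0-(m-1)\Lambda.
\end{align*}
For small $\eta$ and then small $\Lambda$, the divisor $Q-\sum H_i$ is big on each component of $Y_b$, and $Q$ is ample if $A'\ne0$. Over the generic point of $Y$ we have $\Gamma=D+(m-1)\Psi$. So the generic stalk $\cS$ of $f_*(\oo(mL-C+\Xi)\otimes J(\Gamma))$ contains $t$. Now apply Proposition \ref{nonvan} and \eqref{negl}.

When $A'=0$, the only condition on $\Lambda$ is that $\delta\xi-(m-1)\Lambda$ be big. So $\Psi$, and with it $\cS$, can be fixed in advance.
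\end{proof}

Note that if the proposition applies with $C=f^*H$ and $h^0(H)\ge2$, then $\bP_m\ge2$ by \eqref{negl}.

\section{The quasi-Albanese map}

\subsection{Dominance}
We prove Theorem \ref{main}(1). Suppose that $a$ is not dominant. The closure of its image generates $G$, so it is not a coset. Let $G'$ be the quotient of $G$ by the identity component of its stabilizer. Then $V\to G'$ is as in \S\ref{setting}, and $Z\subset G'$ has finite stabilizer and positive dimension.

The toric rank $r'$ of $G'$ is at most $r$. If $r'>0$, then $Z$ is not stable under the maximal torus of $G'$, so $e\le r'-1$. If $r'=0$, then $e=0$. In both cases $m-2\ge\max(1,e)$.

The invariant $d$-forms on $G'$ give sections of $B$, and they define the Gauss map of $Z$. Let $H$ be the moving part of this system on $Y$. It is base point free and big by Lemma \ref{gauss}, and $B\succeq f^*H$. Therefore $(m-1)B-f^*H\succeq(m-2)f^*H$. Proposition \ref{transfer}, with $C=f^*H$ and $H_i=H$, gives $\bP_m\ge2$. This is a contradiction. \qed

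\subsection{Irreducibility of the fibres}
We prove Theorem \ref{main}(2). By part (1), $a$ is dominant. Let $\pi:W\to G$ be the normalization of $G$ in $\cc(V)$, and suppose that $\deg\pi>1$. Then $\pi$ is not \'etale: otherwise $W$ would be semi-abelian, contradicting the universal property of $a$.

Apply Lemma \ref{cover}, and use the setting of \S\ref{setting} for $V\to G'$. The two definitions of $Y_0$ agree, and $e$ is the toric rank of $G'$, so $e\le r$. Let $\Delta$ be the support of $\xi$, and let $R$ be the closure of the preimage of $R_0$ in $Y$. We may assume that $\Delta+R$ is an snc divisor.

Let $R_X$ be the sum of the prime divisors of $X$ that are not in $D$ and map into $R$. By Lemma \ref{cover}(2), the section $\omega$ of $B$ vanishes along $R_X$. Pulling back logarithmic forms, we obtain
\begin{equation}\label{two}
B\succeq R_X,\qquad B+R_X\succeq f^*(K_Y+\Delta+R).
\end{equation}
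By Lemma \ref{cover}(3), we also have $B\succeq f^*\Lambda_0$ for an ample $\qq$-divisor $\Lambda_0$.

Take a very general fibre of $Y_0\setminus R_0$ over $A'$. Each of its components is \'etale over a torus, and affine by \eqref{affine}. By Lemma \ref{cover}(3), it satisfies the hypothesis of Proposition \ref{toric}. Hence
\begin{equation}\label{fibre}
|K_{Y_b}+(\Delta+R)|_{Y_b}|\quad\text{defines a generically finite map on }Y_b.
\end{equation}

\medskip\noindent\emph{Case 1: some component of the branch divisor is not toric.}
Under either hypothesis we have $\bP_m=1$ for some $m\ge\max(3,2e+2)$. Let $t$ span $H^0(mL)$. Let $H$ be the relative moving part of $K_Y+\Delta+R$ over $A'$. It is nef by Lemma \ref{nef} and big on $Y_b$ by \eqref{fibre}. By \eqref{two}, $2B\succeq f^*H$.

Take the twisted functions $\varphi_\alpha$ of Proposition \ref{abelian}. By Lemma \ref{cover}(3), a power of $\varphi_\alpha\omega$ is a section of a multiple of $B$. So $\varphi_\alpha\omega$ has an effective vertical divisor $Z_\alpha\sim_\qq B$. Put $C_\alpha=\lfloor Z_\alpha\rfloor$. Then $(m-1)B-C_\alpha\succeq(m-2)B$, and Proposition \ref{transfer} applies with $H_i=H$. By \eqref{negl}, $\mu_*C_\alpha$ is contained in the divisor of $t$ on $X_0$. This leaves finitely many possibilities for $\mu_*C_\alpha$.

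On the other hand, $\varphi_\alpha/\varphi_\beta$ is a rational section of a flat line bundle pulled back from $A$. So $Z_\alpha-Z_\beta=C_\alpha-C_\beta$ is integral, and its class is the pullback of $\pm(\alpha-\beta)$. The map $\hat A\to\Pic(X_0)$ has finite kernel, so infinitely many of the $\mu_*C_\alpha$ are distinct. This is a contradiction.

\medskip\noindent\emph{Case 2: every component of the branch divisor is toric.}
Now $G'$ is a torus, $A'=0$ and $1\le e=d\le r$. Either $\bP_m=1$ for some $m\ge2d+3$, or $\bP_1=\bP_{2d+2}=1$.

Suppose $\varphi\,\omega\in H^0(K_Y+\Delta+R)$ with $\varphi$ nonconstant. Let $H_\varphi$ be the moving part of the pencil $\langle\omega,\varphi\,\omega\rangle$. Let $R_\varphi\le R_X$ be the polar divisor of $\varphi\,\omega$ as a rational section of $B$. Then
\[
2B\succeq B+R_\varphi\succeq f^*H_\varphi.
\]
By \eqref{fibre} we can choose such functions $\varphi_0,\dots,\varphi_d$ with $\varphi_1,\dots,\varphi_d$ algebraically independent. Proposition \ref{transfer}, with $C=f^*H_{\varphi_0}$ and $H_i=H_{\varphi_i}$, gives $\bP_m\ge2$ as soon as
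\begin{equation}\label{pencils}
(m-1)B\succeq\sum_{i=0}^d f^*H_{\varphi_i}.
\end{equation}
This holds for $m\ge2d+3$. It remains to treat $m=2d+2$ with $t=s^m$, where $s$ spans $H^0(L)$.

For each component $P$ of $R_0$, apply Lemma \ref{residue} on a resolution of the affine variety $Y_0$. It lifts the restriction to $P$ of any invariant $(d-1)$-form to a form $\varphi\,\omega$ whose only possible pole on $Y\setminus\Delta$ is $P$. Some of these restrictions are nonzero. Every non-negligible component of the corresponding $R_\varphi$ dominates $P$.

\emph{Suppose $R_0$ is reducible.} Choose $\varphi_0$ and $\varphi_1$ in this way from two different components, and complete $\varphi_1$ to a transcendence basis. Then $R_{\varphi_0}$ and $R_{\varphi_1}$ share no non-negligible component. So $dR_X\succeq\sum_{i=0}^dR_{\varphi_i}$, and \eqref{pencils} holds with $m-1=2d+1$. This is a contradiction.

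\emph{Suppose $R_0=P$ is irreducible.} Lift a basis of the invariant $(d-1)$-forms to $\varphi_1\omega,\dots,\varphi_d\omega$. Their ratios restrict on $P$ to the Gauss map of its image, which is generically finite by Lemmas \ref{cover}(1) and \ref{gauss}. The $\varphi_i$ have poles along $P$. So the system $\langle\omega,\varphi_1\omega,\dots,\varphi_d\omega\rangle$ defines a generically finite morphism $\Phi:Y\to\pp^d$, under which $P$ dominates the hyperplane at infinity. Let $H=\Phi^*\oo(1)$.

Let $c$ be the ramification index of $P$ over $G'$. Then $\omega$ has order $c-1$ along $P$, so $P$ has multiplicity $c$ in the pullback of the hyperplane at infinity. Proposition \ref{transfer} with $C=0$ shows that $H^d=1$ and $\dim\cS=1$, since $\bP_m=1$. Thus $\Phi$ is birational, and $c=1$.

Let $R'$ be the sum of the components of $R_X$ that dominate $P$, so that $B+R'\succeq f^*H$. If such a component has multiplicity $k$ in $f^*P$, then $\omega$ vanishes along it to order $k-1$, and $k\ge2$. Let $R_2$ be the sum of the components with $k=2$. As $2d\ge d+1$, we have $d\cdot\dv(\omega)+R_2\ge(d+1)R'$. Therefore
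\[
(2d+1)B+R_2\succeq(d+1)f^*H.
\]
Proposition \ref{transfer} with $C=f^*H-R_2$ gives a nonzero section $u\in\cS$ of $mL-f^*H+R_2+\Xi$.

Let $0\ne h\in H^0(H)$. Since $\dim\cS=1$, we have $uh=s^mf^*\psi$ with $\psi\in\cc(Y)$. This has even order along each component of $R_2$, because $m$ and $k$ are even. The order is at least $-1$, hence at least $0$. So $uh\in H^0(mL+\Xi)$ for every $h$, and $\bP_m\ge d+1\ge2$. This last contradiction proves the theorem. \qed

\begin{proof}[Proof of the first part of Corollary \ref{char}]
We have $r\le n$, so $a$ is dominant by Theorem \ref{main}(1), and hence generically finite. The form $a^*\omega_G$ shows that $\bP_1\ge1$, so $\bP_1=\bP_2=1$. Baudin and Tirabassi \cite{BT} proved that a variety of maximal Albanese dimension with $\bar q=\dim V$ and $\bP_1=\bP_2=1$ has birational quasi-Albanese map.
\end{proof}

\section{Pluricanonical maps}
We prove the upper bound in Theorem \ref{bir}. The use of products of twisted sections follows Chen and Hacon \cite{CH2}.

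Let $g:X\to A$ be the map to the abelian part, with general nonempty fibre $X_b$ of dimension $e\le r$. Each component of $X_b\setminus D$ is of log general type and maps generically finitely into a torus. Let $H$ be the relative moving part of $2L$. It is nef by Lemma \ref{nef}. By Corollary \ref{bican}, it defines a generically finite morphism $\phi:X_b\to\pp^N$.

Since $L$ is big, whenever $m-1>2j\ge0$ we can write
\[
mL\sim_\qq K_X+\Gamma+jH+\Lambda
\]
with $\Gamma\ge0$ and $\Lambda$ ample. Let $\F$ be $\oo(mL)$ twisted by the multiplier ideal of $\Gamma$. By Nadel vanishing, $g_*\F$ is IT$_0$, and $\F(-lH)|_{X_b}$ has no higher cohomology for $l\le j$. The higher direct images of $\F|_{X_b}$ under $\phi$ vanish as well. So $\phi_*(\F|_{X_b})$ is $(e-j)$-regular.

Let $\F_1$ be this sheaf for $(m,j)=(2e+4,e+1)$, and $\F_2$ the one for $(m,j)=(2e+2,e)$. Regularity gives a dense open $X^\circ\subset X$, on which both multiplier ideals are trivial, with two properties:
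\begin{itemize}
\item $g_*\F_i$ surjects onto $\F_i|_x$ for $x\in X^\circ$ and $i=1,2$;
\item $g_*\F_1$ surjects onto $\F_1|_x\oplus\F_1|_y$ for distinct $x,y\in X^\circ$ with $g(x)=g(y)$.
\end{itemize}
An IT$_0$ sheaf $\mathcal G$ is continuously globally generated \cite[Proposition 2.13]{PP1}. This means that $\bigoplus_\alpha H^0(\mathcal G\otimes\alpha)\otimes\alpha^{-1}\to\mathcal G$ is onto when $\alpha$ ranges over any dense open subset of $\hat A$.

Fix distinct $x,y\in X^\circ$. For general $\alpha$, each $\F_i\otimes g^*\alpha$ has a section vanishing at neither point. Consider products of sections of
\[
\F_1\otimes g^*\alpha,\qquad\F_2\otimes g^*\beta,\qquad\F_2\otimes g^*(\alpha\beta)^{-1}.
\]
They lie in $H^0((6e+8)L)$. Suppose they do not separate $x$ from $y$. Then for general $\alpha$, the ratio of the values at $y$ and $x$ is the same for all sections of $\F_i\otimes g^*\alpha$. This ratio is a rational section $\rho_i$ of the line bundle $\mathcal P$ on $\hat A$ that corresponds to $g(y)-g(x)$. Moreover $\rho_1(\alpha)\rho_2(\beta)\rho_2((\alpha\beta)^{-1})$ is constant.

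The divisors of these three factors on $\hat A\times\hat A$ have no common components, so $\dv\rho_1=0$. Hence $\mathcal P$ is trivial, $g(x)=g(y)$, and $\rho_1$ is constant. This contradicts continuous generation together with the second property above. So $|(6e+8)L|$ is birational. Invariant forms give $\bP_1\ge1$, so the same holds for all larger multiples. \qed

\section{Examples}
The first example generalizes the surface with $\bP_1=\bP_2=1$ and non-dominant quasi-Albanese map found in \cite{MPT}. For $N\ge3$, let $F_N\subset\pp^{N-1}$ be the Fermat hypersurface of degree $N$. Its canonical bundle is trivial. The group $\mu_N$, scaling one coordinate, acts on its volume form by a faithful character and has no invariants in $H^1$.

\subsection{Non-dominant maps}
Let $F$ be a smooth projective variety with a $\mu_N$-action having these three properties, where $N\ge3$. Fix $c\ge1$ and put $k=cN$. Let $Z$ be the complement of $k$ general hyperplanes $\Delta_1,\dots,\Delta_k$ in $\pp^{k-1-c}$. Then $K+\sum\Delta_i=\oo(c)$, so the product of the equations of the $\Delta_i$ is an $N$-canonical log tensor on $Z$. Its $N$-th root $\sigma$ is a nowhere vanishing log form on a connected \'etale $\mu_N$-cover $\tilde Z$. Put
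\[
V=(\tilde Z\times F)/\mu_N,
\]
with the action on $F$ normalized so that the product $s$ of $\sigma$ with the volume form is invariant.

We have $H^1(V,\qq)=H^1(Z,\qq)$, so $r=\bar q=k-1$. The quasi-Albanese map factors through $Z$ and is not dominant. The sections of $mL$ are the $\varphi s^m$ with $\varphi\in\cc(Z)$ and $\dv\varphi+\frac mN\sum\Delta_i\ge0$. Hence $\bP_m=1$ for $1\le m<N$.

Taking $c=1$, $N=r+1$ and $F=F_N$ proves the first half of Theorem \ref{main}(3).

Taking $c=\dim F$ gives $\dim V=\bar q=cN-1$. Choose $F=\prod F_p$ and $N=\prod p$, over the odd primes $p\le x$. Then $c\le x^2$, while $N$ grows exponentially in $x$. So $N=(\dim V)^{1-o(1)}$, which completes the proof of Corollary \ref{char}.

\subsection{Reducible fibres}
Let $r\ge1$ and $N=2r+2$. Let $T\subset\pp^r$ be the torus, with boundary hyperplanes $\Delta_0,\dots,\Delta_r$, and put $\ell=x_0+\dots+x_r$. Let $U$ be the normalization of $T$ in the extension
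\[
w^N=x_0\cdots x_r/\ell^{\,r+1}.
\]
This is a smooth connected $\mu_N$-cover, ramified exactly over $\ell=0$, with index two. The form $\sigma=w\,\omega_T$ is a nowhere vanishing log form on $U$. Let $\mu_N$ act freely on an elliptic curve $E$ by translations, and put
\[
V=(U\times F_N\times E)/\mu_N,
\]
again normalized so that the product $s$ of $\sigma$ with the volume forms is invariant.

As before, the sections of $mL$ are of the form $\varphi s^m$ with $\dv\varphi+\frac mN\sum\Delta_i\ge0$ on $\pp^r$. So $\bP_m=1$ for $1\le m\le2r+1$.

Since $H^1(V,\qq)=H^1(T,\qq)\oplus H^1(E,\qq)$, the quasi-Albanese variety $G$ is an isogenous cover of $T\times E/\mu_N$, and has toric rank $r$. The map $a$ factors through a finite surjection $(U\times E)/\mu_N\to G$. This surjection is ramified, so it has degree greater than one. Thus the general fibre of $a$ is reducible, which completes the proof of Theorem \ref{main}(3).

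\subsection{A lower bound for birationality}
Let $V$ be the double cover $y^2=x_1\cdots x_r(1+x_1+\dots+x_r)$ of the $r$-dimensional torus. It is smooth, and of log general type by Lemma \ref{cover}(3).

A section of $mL$ that is odd in $y$ has the form $p(x)y^{-k}\omega_T^m$, with $k\le m$ odd and positive and $p$ a Laurent polynomial. By \eqref{bounded}, the exponents of $p$ lie in the simplex
\[
\Big\{u\in\rr^r:\ u_i\ge \tfrac k2,\ \ \sum_i\big(u_i-\tfrac k2\big)\le \tfrac k2\Big\}.
\]
This simplex contains no lattice point when $k<r$. So for $m<r$, the map given by $|mL|$ factors through the covering involution. This completes the proof of Theorem \ref{bir}.

\end{document}
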